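# The Upper Edge of the Lyapunov Spectrum of a Dilute Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinetic theory relates the largest Lyapunov exponent of a dilute hard sphere gas to the speed $w_0=4.311\ldots$ of a front in a model of random clocks. We extend this relation to the $k$-th exponent, for every $k$ up to a small fixed fraction of the number $N$ of particles. The gas is described by a product of hard sphere collision matrices with independent collision times, partners and collision parameters. For this product, at collision frequency $\bar\nu$ and reduced density $\tilde n$, we prove that

$$\lambda_k=\bar\nu\,|\ln\tilde n|\left[w_0-\frac{\pi^2(w_0-1)}{2(\ell+3\ln\ell)^2}+O(\ell^{-3})\right]+O(\bar\nu),\qquad \ell=\ln\frac Nk,$$

uniformly in $N$, $k$ and small $\tilde n$. To this accuracy the $k$-th exponent of $N$ particles equals the largest exponent of $N/k$ particles. At low density the fraction of exponents near the top of the spectrum has an essential singularity, which we determine up to a constant factor.

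## 1 Introduction

A gas of $N$ hard spheres in $d\ge2$ dimensions has $2dN$ Lyapunov exponents. At low density, kinetic theory gives access to the sum of the positive ones and to the largest one. Van Zon, van Beijeren and Dorfman [1], building on Ref. [2], describe both calculations. For the largest exponent they reduce the tangent dynamics to a clock model and obtain, by a front propagation argument,

$$\lambda_1\approx w_N\,\bar\nu\,|\ln\tilde n|,\qquad w_N\approx w_0-\frac{\pi^2(w_0-1)}{2\ln^2(N/c)},\tag{1}$$

with a fitted constant $c$. The rest of the spectrum heads their list of open problems.

Later work refined the largest exponent [3] and explained much about the smallest positive ones [4, 5]. The methods for small exponents use the fact that the corresponding perturbations are spread over many particles, which fails at the top of the spectrum [5]. To our knowledge no formula has been available there beyond $k=1$.

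Here we find $\lambda_k$ for all $k$ up to a small fraction of $N$. We keep the statistical assumption behind Eq. (1), namely that randomly chosen pairs collide at a constant rate. Everything else is proved, including the passage from collision matrices to clocks. The result thus concerns the gas under molecular chaos. We make no claim about the deterministic dynamics.

Section 2 defines the model and states the result. The upper bound is derived in section 3. In section 4 we construct $k$ fronts that share the same gas, and in section 5 we show that they produce $k$ large exponents. Section 6 lists some remaining questions.

## 2 Lyapunov exponents of a gas with independent collisions

### 2.1 The hard sphere gas under molecular chaos

We measure time in units of $1/\bar\nu$, velocities in units of the thermal velocity $v_0$, and position deviations in units of $v_0/\bar\nu$. The diameter $\sigma$ then enters only through $\varepsilon=\sigma\bar\nu/v_0$, a fixed multiple of $\tilde n$.

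Each pair of particles collides at the times of an independent Poisson process of rate $1/(N-1)$, so each particle collides at rate one. Between collisions $\delta\vec v_i$ is constant and $\delta\vec r_i$ changes at rate $\delta\vec v_i$. A collision of $i$ and $j$ acts by the hard sphere rule [1]:

$$\begin{aligned}\delta\vec r_i{}'&=\delta\vec r_i-S\,\delta\vec r_{ij},&\delta\vec v_i{}'&=\delta\vec v_i-S\,\delta\vec v_{ij}-\varepsilon^{-1}Q\,\delta\vec r_{ij},\\ \delta\vec r_j{}'&=\delta\vec r_j+S\,\delta\vec r_{ij},&\delta\vec v_j{}'&=\delta\vec v_j+S\,\delta\vec v_{ij}+\varepsilon^{-1}Q\,\delta\vec r_{ij}.\end{aligned}\tag{2}$$

Here $\delta\vec r_{ij}=\delta\vec r_i-\delta\vec r_j$, likewise for $\delta\vec v_{ij}$, and

$$S=\hat\sigma\hat\sigma^{T},\qquad Q=(\hat\sigma\cdot\vec u)\mathbf 1-\vec u\hat\sigma^T+\hat\sigma\vec u^{\,T}-\frac{u^2}{\hat\sigma\cdot\vec u}\,S.\tag{3}$$

The collision normal $\hat\sigma$ and the relative velocity $\vec u$ are drawn independently at each collision from their equilibrium distribution. Its density is proportional to $|\hat\sigma\cdot\vec u|e^{-u^2/4}$ on $\hat\sigma\cdot\vec u<0$.

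Let $\Phi_t$ be the resulting $2dN\times2dN$ evolution matrix. Its Lyapunov exponents $\lambda_1\ge\lambda_2\ge\cdots$ are non-random, and their partial sums are the growth rates of volumes [6]:

$$\Lambda_k=\lambda_1+\dots+\lambda_k=\lim_{t\to\infty}t^{-1}\,\mathbb E\ln\|\wedge^k\Phi_t\|.$$

The constant $w_0$ is the minimum of $(2e^\gamma-1)/\gamma$ over $\gamma>0$. It is attained at $\gamma_0=\ln(w_0/2)=1-1/w_0=0.768\ldots$. We put

$$\chi=\tfrac12\pi^2(w_0-1),\qquad \ell=\ln\frac Nk,\qquad W(\ell)=w_0-\frac{\chi}{(\ell+3\ln\ell)^2}.$$

Our result is the following.

*There are constants $\ell_0$ and $C$, depending only on $d$, such that for all $N$ and $k$ with $\ell\ge\ell_0$, and all $0<\varepsilon\le1$,*

$$\Big|\lambda_k-W(\ell)\,|\ln\varepsilon|\Big|\le C\left(1+\frac{|\ln\varepsilon|}{\ell^3}\right).\tag{4}$$

Below, $c$ and $C$ denote positive constants that depend at most on $d$ and may change from line to line. We write $a\asymp b$ if $ca\le b\le Ca$.

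### 2.2 Clock values and paths

A *path* occupies one particle at each time, and may pass to the partner whenever that particle collides. Its *length* is the number of collisions in which it takes part. In the clock model a collision sets both clocks to the larger value plus one. A clock therefore shows the length of the longest path ending at its particle.

Each collision on a path can amplify a deviation by a factor of order $1/\varepsilon$. To expand a $k$-dimensional volume one needs $k$ paths. We call paths *disjoint* if they occupy different particles at all times. The main task is to find the largest total length of $k$ disjoint paths.

For a single path the expected answer is known. The $\ln^{-2}N$ correction is due to Brunet and Derrida [7], and the replacement of $\ln N$ by $\ln N+3\ln\ln N$ was predicted by Brunet, Derrida, Mueller and Munier [8]. The first correction has been proved for several related fronts [9, 10, 11]. The second appears in the limit theorems for branching Brownian motion of Berestycki, Berestycki and Schweinsberg [12] and of Maillard [13]. We borrow from these two papers the use of sine-modulated exponentials in a strip of width $L$, and the time scale $L^3$.

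The closest precedent for a macroscopic amount of nearly optimal path is the work of Ding and Goswami [14] and of Aïdékon and Hu [15] on long paths of small average weight in a complete graph. They find a singularity of the type $\exp(-c/\sqrt\Delta)$, with the constant $c$ determined in Ref. [15]. Their graph has no time ordering, and no matrices are involved.

### 2.3 The linearized front equation

In a frame moving at speed $w$, a particle at height $x$ drifts down and, at rate one, produces two particles at height $x+1$. The corresponding operator is

$$\mathcal Lf(x)=-wf'(x)+2f(x+1)-f(x).$$

For small $\mu>0$ put $\alpha=\ln[w\mu/(2\sin\mu)]$. By substitution, $e^{\alpha x}\sin(\mu x)/\mu$ is an eigenfunction of $\mathcal L$ with eigenvalue

$$\eta(w,\mu)=w\mu\cot\mu-1-w\alpha=w-1-w\ln(w/2)-\tfrac12w\mu^2+O(\mu^4).$$

We have $\eta(w_0,0)=0$ and $\partial_w\eta(w_0,0)=-\gamma_0$. For a large width $L$ we can thus define $w=w(L)$ near $w_0$ by $\eta(w,\pi/(L+3))=0$. This gives

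$$w(L)=w_0-\frac{\chi}{\gamma_0^2(L+3)^2}+O(L^{-4}).\tag{5}$$

At this speed let $\psi$, $\psi_+$ and $\psi_-$ be the eigenfunctions with $\pi/\mu=L+3$, $L+2$ and $L$, respectively. Since $\partial_\mu\eta=-w\mu+O(\mu^3)$,

$$\mathcal L\psi=0,\qquad \mathcal L\psi_\pm=-\eta_\pm\psi_\pm,\qquad \eta_\pm\asymp L^{-3}.$$

In each case $\alpha=\gamma_0+O(L^{-2})$. Hence

$$\psi(x)\asymp e^{\gamma_0x}\min(x,L+3-x)\qquad(0\le x\le L+3).\tag{6}$$

Moreover $\psi_+\asymp\psi$ on $[0,L+1]$, $\psi_-\le C\psi$ on $[0,L]$, and $\psi_-\le0$ on $[L,L+1]$.

The width that matches $k$ paths is

$$L=(\ell+3\ln\ell)/\gamma_0,\qquad\text{for which}\qquad Ne^{-\gamma_0L}=k/\ell^3,\qquad w(L)=W(\ell)+O(\ell^{-3}).\tag{7}$$

## 3 An upper bound for the spectrum

### 3.1 Clocks with a floor and a ceiling

Give every particle a height $h_i\in[0,L-1]$, initially zero. Positive heights decrease at speed $w=w(L)$. At a collision with $h=\max(h_i,h_j)$, both heights become $\min(h+1,L-1)$. The amount cut off, $o=(h+2-L)^+$, is the *overflow*. Let $\Omega_t$ be the total overflow up to time $t$.

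Along any path the height increases by at least $1-o$ at each collision. It decreases at speed at most $w$, and it stays below $L$. Therefore

$$\text{length up to time }t\ \le\ wt+L+\sum_{\text{collisions on the path}}o.\tag{8}$$

To estimate $\Omega_t$ we follow $Z=\sum_i\psi(h_i)$. On $[L-1,L]$ we have $\psi'\ge ce^{\gamma_0L}$, because $\sin(\mu x)/\mu$ is at least about $3$ there and $3\gamma_0>1$. As $\psi\ge0$, a collision changes $Z$ by at most

$$\sum_{l=i,j}\big[2\psi(h_l+1)-\psi(h_l)\big]-ce^{\gamma_0L}o.$$

By $\mathcal L\psi=0$, the bracketed terms cancel the drift on average. The exception is a particle at the floor, which does not drift and leaves a term $w\psi'(0)=w$. Hence $0\le\mathbb EZ_t\le wNt-ce^{\gamma_0L}\mathbb E\Omega_t$, or

$$\mathbb E\,\Omega_t\le CNe^{-\gamma_0L}t.\tag{9}$$

### 3.2 From paths to volumes

Expand the entries of $\wedge^k\Phi_t$ by the Cauchy–Binet formula. Each term is a product of minors of flight and collision matrices, labelled by a sequence of sets of $k$ coordinates.

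In a non-zero term, flights preserve the number of chosen coordinates on each particle. A collision preserves those outside the colliding pair. If $p$ chosen coordinates belong to the pair, the collision contributes, up to sign, a $p\times p$ minor of the $4d\times4d$ block (2). The term thus defines $k$ paths, at most $4d$ of which pass through any collision. By Eq. (8), the sum of $p$ over all collisions is at most $k(wt+L)+4d\,\Omega_t$.

The singular last term of $Q$ enters the block as a matrix of rank one, so every minor is affine in it. A $p\times p$ minor is therefore bounded by

$$C\varepsilon^{-p}(1+u)^{p+1}\big(1+|\hat\sigma\cdot\vec u|^{-1}\big).$$

The factor multiplying $\varepsilon^{-p}$ has a finite mean.

Let $\Sigma_t$ be the sum of the absolute values of all terms, with each collision minor multiplied by $\varepsilon^p$. Then

$$\|\wedge^k\Phi_t\|\le\varepsilon^{-k(wt+L)-4d\Omega_t}\,\Sigma_t.$$

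A flight of duration $s$ multiplies $\Sigma$ by at most $(1+s)^k$. A given set of coordinates is affected by collisions at rate at most $k$, and each such collision multiplies its contribution by at most $C$ on average. Hence $\mathbb E\Sigma_t\le\binom{2dN}{k}e^{Ckt}$. Jensen's inequality and Eqs. (7) and (9) now give

$$\Lambda_k/k\le\big[W(\ell)+C\ell^{-3}\big]\,|\ln\varepsilon|+C.\tag{10}$$

## 4 Front propagation for many paths

We now construct $k$ disjoint paths that attain the speed $w(L)$, up to $O(L^{-3})$. A population of clocks started at the top of a strip of width $L$ has a fair chance of returning there a time of order $L^3$ later. Meanwhile it occupies about $e^{\gamma_0L}/L^3\asymp N/k$ particles, so there is just room for $k$ such populations.

### 4.1 A family of clocks in a strip

In this subsection $L$ is any large width. A *family* is a population of members with heights $x_i\in(0,L]$, started from one member at $L-1$. Heights decrease at speed $w=w(L)$, and a member that reaches $0$ is removed. Each member has collisions at rate one.

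A member at height $x$ *branches* if it is replaced by two members at $x+1$. When $x+1>L$ these two are removed, and we speak of a *hit*. In a *free* family the members collide independently and branch at every collision. In a *pruned* family a collision may involve one or two members, each of which either branches or is deleted, by a rule that does not depend on the future.

In both cases, for smooth $f\ge0$ on $[0,L+1]$,

$$\sum_if(x_i(t))-\int_0^t\sum_i\mathcal Lf(x_i(s))\,ds\quad\text{is a supermartingale.}\tag{11}$$

We need three estimates. Put $\beta=3\gamma_0/2$ and $\theta=2\gamma_0/3$.

**Time spent near the top.** *For a free or pruned family,*

$$\mathbb E\int_0^\infty\sum_ie^{\beta(x_i-L)}\,dt\le C.\tag{12}$$

To see this, take $f(x)=Ke^{-\gamma_0L}\psi(x+1)-e^{\beta(x-L)}$. By Eq. (6) it is non-negative on $[0,L+1]$ for a large constant $K$, and $f(L-1)\le C$. Also

$$\mathcal Lf=-(2e^\beta-1-w\beta)\,e^{\beta(x-L)}.$$

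The bracket is bounded away from zero, since $w<w_0$ and $\beta\ne\gamma_0$. Eq. (11) gives the claim.

**Returns to the top.** *In a free family, the mean number $r(x)$ of hits descending from a member at height $x$ satisfies*

$$r(x)\le Ce^{-\gamma_0L}\psi(x).\tag{13}$$

*There is a constant $B\ge1$ such that, for $T\ge BL^3$ and $t\ge0$,*

$$\mathbb P\big(\text{a hit occurs in }[t,t+T)\big)\ge c\,e^{-Ct/L^3}.\tag{14}$$

Let $z(t)=\mathbb E\sum_i\psi(x_i(t))$. Since $\mathcal L\psi=0$ and $\psi(0)=0$, this quantity changes only through hits. Each hit removes an amount $\asymp e^{\gamma_0L}$. This proves Eq. (13). It also shows that the number $R$ of hits in $[t,t+T)$ obeys

$$\mathbb ER\asymp e^{-\gamma_0L}[z(t)-z(t+T)].$$

A hit does not lower $\sum\psi_-(x_i)$, so $z(t)\ge ce^{-\eta_-t}\psi_-(L-1)\ge ce^{\gamma_0L-Ct/L^3}$. Comparison with $\psi_+$ gives $z(t+T)\le Ce^{-\eta_+T}z(t)$, which is at most $z(t)/2$ for large $B$. Hence $\mathbb ER\ge ce^{-Ct/L^3}$.

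Next classify pairs of hits by their last common ancestor. With $r=0$ above $L$,

$$\mathbb ER(R-1)\le2\,\mathbb E\int_0^\infty\sum_ir(x_i+1)^2\,ds.$$

By Eqs. (6) and (13), $r(x)^2\le Ce^{\beta(x-L)}$. So Eq. (12) gives $\mathbb ER^2\le C$. Now Eq. (14) follows from $\mathbb P(R\ge1)\ge(\mathbb ER)^2/\mathbb ER^2$.

**The space occupied.** *For a free or pruned family, $Y_t=\sum_ie^{\theta x_i(t)}$ satisfies*

$$\sup_{t\ge0}\mathbb EY_t^2\le CL^{-6}e^{2\gamma_0L}.\tag{15}$$

Let $f_s(x)$ be the mean of $Y_s$ for a free family started at height $x$, with $f_s=0$ above $L$. Since $e^{\theta x}\le C\psi(x+1)$, Eq. (11) gives $f_s(x)\le C\psi(x+1)$. We first improve this to

$$f_s(x)\le CL^{-3}\psi(x+1)\qquad\text{if }x\ge L/2\text{ or }s\ge L^2.\tag{16}$$

By Eq. (11) and the Markov property, the bound at $s=L^2$ implies it for all later times. So let $s\le L^2$.

Put $\gamma=\ln(w/2)=\gamma_0+O(L^{-2})$. Let $X_v$ be the walk that starts at $x$, drifts down at unit speed, and jumps up by one at unit rate. Summing over lines of descent and tilting by $e^{\gamma x}$ gives

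$$f_s(x)=e^{\gamma x+\eta(w,0)s}\;\mathbb E_x\big[e^{-(\gamma-\theta)X_{ws}};\ X\text{ stays in }(0,L]\text{ up to time }ws\big].$$

The prefactor is at most $Ce^{\gamma_0x}$, because $\eta(w,0)=O(L^{-2})$.

By the ballot theorem [16], the first time $V$ at which $X$ reaches zero has the distribution

$$\mathbb P_x(V=v)=\frac xv\,e^{-v}\frac{v^n}{n!},\qquad v=x+n,\quad n=0,1,\dots$$

Stirling's formula bounds this by $Cxv^{-3/2}e^{-x^2/4v}$. It is therefore at most $Cx/L^3$ in two cases: for $v\ge L^2$ and any $x$, and for $x=L/2$ and any $v$.

For $y\ge1$, a walk at height at most $y$ reaches zero within time $y^2$ with probability at least $c$, by the central limit theorem. In the same two cases, then,

$$\mathbb P_x(X_v\le y,\ V>v)\le C\,\mathbb P_x(v<V\le v+y^2)\le Cy^2x/L^3.$$

Summing over integers $y$ with the weight $e^{-(\gamma-\theta)y}$ yields

$$\mathbb E_x\big[e^{-(\gamma-\theta)X_v};\ V>v\big]\le Cx/L^3.$$

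This proves Eq. (16) for $x\le L/2$.

If $x>L/2$, the walk can get below $L/2$ only by passing through that level. Optional stopping of $L+1-X$ shows that it does so before exceeding $L$ with probability at most $2(L+1-x)/L$. From there the bound for $x=L/2$ applies. If it has not done so by time $ws$, the weight is at most $e^{-cL}$. The expectation is thus at most $C(L+1-x)/L^3$, which completes Eq. (16).

Combining the two bounds on $f_s$ with Eq. (6), we obtain

$$\sup_sf_s(x)^2\le CL^{-6}e^{2\gamma_0L}e^{\beta(x-L)}\qquad(0<x\le L).\tag{17}$$

For $0\le s\le t$, the process $\sum_if_{t-s}(x_i(s))$ is a supermartingale that starts at $f_t(L-1)$ and ends at $Y_t$. It jumps only at collisions, each of which involves at most two members. The variance of its martingale part is therefore at most

$$C\,\mathbb E\int_0^t\sum_i\big[f_{t-s}(x_i)^2+f_{t-s}(x_i+1)^2\big]ds.$$

By Eqs. (12) and (17), both this variance and $f_t(L-1)^2$ are at most $CL^{-6}e^{2\gamma_0L}$. This proves Eq. (15).

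### 4.2 Sharing the gas among $k$ colors

Now take $L$ from Eq. (7), and put $T=BL^3$. One family fails with a probability of order one, and a failure is expensive. We therefore support each path with many reserve families in narrower strips.

Let $D\ge2$ be an integer constant, to be fixed below. Define $A$ by $e^{\gamma_0A}=D^6$, and let $J=\lfloor\ln T/\ln D\rfloor$. A family of *level* $m=1,\dots,J$ has width $L_m=L-Am$ and speed $w(L_m)$. For large $\ell$ all these widths exceed $L/2$.

There are $k$ *colors*. Each owns one particle, its *anchor*. Initially the anchors are the particles $1,\dots,k$, and all others are idle. Later a particle that is not an anchor is either idle or a member of one family of one color. A member of level $m$ at height $x$ has *priority* $x+Am\le L$. Anchors have priority $L$.

Each color runs through *cycles*, and its *age* is the time since its current cycle began. The age interval $[n-1,n)$ is a *slot* of level $m$ if $D^{m-1}<n\le D^m$. The interval $[mT,(m+1)T)$ is the *window* of level $m$. All slots precede all windows. The rules are as follows.

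1. A member that collides with an anchor is deleted from its family. At the first collision of an anchor with a non-anchor during a slot, the partner founds a new family with the anchor's color and the slot's level.
2. When two non-anchors collide and at least one is a member, the member of highest priority wins, with ties broken by particle label. The other membership, if any, is deleted. The winner branches, and its two descendants occupy the two colliding particles.
3. A family is dissolved when its window closes. The first hit made by a family during its own window ends the cycle of that color, and the particle making the hit becomes the new anchor. If there is no such hit by age $(J+1)T$, the cycle ends with the anchor unchanged. In either case the color's families are dissolved and a new cycle begins.

Each family is a pruned family until it is dissolved. Each cycle lasts between $T$ and $(J+1)T$.

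Every color defines a path. In a cycle ended by a hit, the path follows the anchor until the successful family is founded, and then follows the line of descent of the hit. In other cycles it stays on the anchor. A path is always on an anchor or a member of its own color, so the $k$ paths are disjoint.

Define the *deficit* of a cycle as $w(L)$ times its duration, minus the length gained by the path. A successful family of level $m$ was founded before age $D^m$. Its line of descent climbed from $L_m-1$ to above $L_m$ against the drift $w(L_m)$. By Eq. (5), the deficit is then at most

$$w_0D^m+[w(L)-w(L_m)](m+1)T\le CD^m.$$

Without a success it is at most $w_0(J+1)T\le CD^{2J}$.

Let $F_m$ be the event that no hit has ended the cycle before age $(m+1)T$. The event $F_0$ is certain, and a success at level $m$ implies $F_{m-1}$. So in all cases

$$\text{deficit}\le C\sum_{m=0}^JD^{2m}\,\mathbf 1_{F_m}.\tag{18}$$

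### 4.3 The cost of competition

For a family $U$ of level $m=m(U)$ put $y_U=L^3e^{-\gamma_0L_m}Y_U$. By Eq. (15), $\mathbb Ey_U^2\le C$ at every time after its founding. The crowding of the gas is measured by

$$G=\frac1N\sum_{\text{anchors and members}}e^{\theta\cdot\text{priority}},\qquad H=\sum_{\text{living }U}D^{-2m(U)}y_U.$$

Eq. (7) gives $e^{\theta L}\le CN/k$ and $e^{\gamma_0L}L^{-3}\le CN/k$. Since $e^{\theta A}=D^4$, it follows that

$$G\le C(1+H/k).\tag{19}$$

A member is deleted only by a partner of at least its own priority. At level $m$ and height $x$ its deletion rate is therefore at most $2GD^{-4m}e^{-\theta x}$.

Fix one cycle and one level $m\ge1$, and condition on the state at the start of the cycle. Consider an ideal evolution in which the families of this level are free and independent. In it, foundings occur independently at their true rate $(N-k)/(N-1)\ge1/2$. Let $\Pi$ be the probability, under the ideal evolution from the current state, that this level has no hit in its window.

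There are at least $D^m/2$ slots of level $m$. By Eq. (14), each leads to a hit in the window with probability at least $ce^{-C_1m}$, where $c$ and $C_1$ do not depend on $D$. We now fix $D\ge2e^{C_1}$. The initial value of $\Pi$ is then at most $\exp(-c\,2^m)$.

Under the ideal evolution $\Pi$ is a martingale. Until a hit occurs in the window, it is the product of a factor for the remaining slots and factors $1-q(x_i)$ for the members. Here $q(x)\le r(x)$ is the current probability that a member at $x$ leads to such a hit.

The true evolution differs in that some branchings are replaced by deletions. A deletion may coincide with another branching or with a founding. All factors of $\Pi$ lie in $[0,1]$. So the jump of $\Pi$ at a deletion at height $x$ exceeds the sum of the corresponding ideal jumps by at most $q(x)+2q(x+1)$, where we read $q(x+1)$ as $1$ if $x+1>L_m$. By Eqs. (6) and (13),

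$$q(x)+2q(x+1)\le Ce^{-\gamma_0L_m}(1+x)e^{\gamma_0x}.$$

Multiply by the deletion rate and use $(1+x)e^{(\gamma_0-\theta)x}\le Ce^{\theta x}$. The drift of $\Pi$ is then at most $CL^{-3}D^{-4m}G\sum_Uy_U$, summed over the families of this cycle and level.

If a hit ends the cycle earlier we set $\Pi$ to zero, which only lowers it. On $F_m$ the final value of $\Pi$ is one. Thus

$$\mathbb P(F_m)\le e^{-c2^m}+CL^{-3}D^{-4m}\,\mathbb E\int G\sum_Uy_U\,ds.\tag{20}$$

At most $k(t/T+1)$ cycles begin before time $t$, and all of them end before $t'=t+(J+1)T$. By Eqs. (18)–(20), the positive parts of their deficits have a mean sum of at most

$$Ck(t/T+1)+CL^{-3}\,\mathbb E\int_0^{t'}\big(k+H^2/k\big)\,ds.$$

A color has at most $D^m$ families of level $m$ at a time. Hence $\sum_UD^{-2m(U)}\le k$, and the Cauchy–Schwarz inequality gives $H^2/k\le\sum_UD^{-2m(U)}y_U^2$. A family of level $m$ lives for at most $(m+1)T$. Therefore

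$$\mathbb E\int_0^{t'}\frac{H^2}{k}\,ds\le Ck\Big(\frac{t'}T+1\Big)\sum_{m\ge1}D^{-m}(m+1)T\le Ck(t'+T).$$

The total length $n(t)$ of our $k$ disjoint paths thus satisfies

$$\liminf_{t\to\infty}\frac{\mathbb E\,n(t)}{kt}\ge W(\ell)-C\ell^{-3}.\tag{21}$$

By Eqs. (8) and (9), no $k$ disjoint paths do better than $W(\ell)+C\ell^{-3}$. This settles the problem of section 2.2.

## 5 From paths back to Lyapunov exponents

Long paths do not by themselves guarantee fast growth, because terms in the Cauchy–Binet expansion may cancel. We shall isolate one term, at a cost proportional to $k$ and not to $N$. The paths of section 4 depend only on the collision times and partners, so the collision parameters are still at our disposal.

### 5.1 Tokens and shadows

A collision amplifies the deviations of both partners, and we must keep track of both. Put a *token* on the particle occupied by each path. Each token may have a *shadow* on another particle, and initially there are none. Particles with a token or a shadow are *marked*. There are three kinds of collision involving marked particles.

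- In a *gain*, a token meets an unmarked particle. The token stays or moves, and the other particle of the pair becomes its shadow. Its previous shadow is erased.
- In a *conflict*, a token meets a marked particle. The two marks either stay or are exchanged.
- In a *side collision*, a shadow meets a particle without a token. All marks stay.

Any $k$ disjoint paths determine such a history, and no particle ever carries two marks. Let $n_g,n_c,n_s$ count the three kinds up to time $t$. Then $n(t)\le n_g+2n_c$.

For $a,b\ge0$, sum $\exp(\gamma_0n_g+an_c+bn_s)$ over all histories starting from particles $1,\dots,k$. In any state, gains occur at rate at most $k$ and conflicts at rate at most $4ke^{-\ell}$, each with two continuations. Side collisions occur at rate at most $k$, with one continuation. Since $2e^{\gamma_0}-1=\gamma_0w_0$, the mean of the sum is at most

$$\exp\big[kt\,(\gamma_0w_0+8e^{a-\ell}+e^b-1)\big].$$

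By Jensen's inequality, any history, however it is selected, obeys

$$\mathbb E(\gamma_0n_g+an_c+bn_s)\le kt\,(\gamma_0w_0+8e^{a-\ell}+e^b-1).\tag{22}$$

The choice $a=b=1$ gives

$$\mathbb E(n_g+n_c+n_s)\le Ckt.\tag{23}$$

The choice $a=2\gamma_0+\ell/2$, $b=0$ gives

$$\gamma_0\,\mathbb En(t)+\tfrac12\ell\,\mathbb En_c\le kt\,(\gamma_0w_0+Ce^{-\ell/2}).$$

Our paths are within $O(\ell^{-2})$ of the speed $w_0$. They therefore have $\mathbb En_c\le Ckt\,\ell^{-3}+o(t)$, and by Eq. (21)

$$\liminf_{t\to\infty}\frac{\mathbb E\,n_g}{kt}\ge W(\ell)-C\ell^{-3}.\tag{24}$$

We also need to know that very short flights do no harm. Let $\tau_1,\tau_2,\dots$ be the durations of the flights completed by a path before time $t$, and put $g(\tau)=\max(1,\tau^{-1/2})$. For a fixed sequence of decisions to stay or move, successive flight times are independent and exponential with mean one. The mean of $\prod_lg(\tau_l)$, summed over all paths from a given particle, is therefore at most

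$$e^{\zeta t}\sum_{n\ge0}\Big(2\int_0^\infty g(\tau)e^{-\zeta\tau}d\tau\Big)^n\le2e^{\zeta t}$$

for a large constant $\zeta$. Jensen's inequality gives, for each of our paths,

$$\mathbb E\sum_l\ln^+(1/\tau_l)\le C(t+1).\tag{25}$$

### 5.2 The absence of cancellations

Fix two orthogonal unit vectors $\hat e$ and $\hat e'$. Let $\mathsf r_i$ be the tangent vector with $\delta\vec r_i=\hat e$ and all other components zero. Define $\mathsf v_i$ in the same way with $\delta\vec v_i=\hat e$.

For a head-on collision, $\vec u=-\rho\hat\sigma$, Eq. (3) gives $Q=-\rho(\mathbf 1-S)$. The collision matrix then has the form $M=M_0+(\rho/\varepsilon)M_1$. From it we extract three operators on $k$-vectors.

- $K_{\rm stay}=\wedge^kM_0$ with $\hat\sigma=\hat e'$. This $M_0$ fixes $\mathsf r_i,\mathsf v_i,\mathsf r_j,\mathsf v_j$.
- $K_{\rm swap}=\wedge^kM_0$ with $\hat\sigma=\hat e$. This $M_0$ exchanges $\mathsf r_i$ with $\mathsf r_j$ and $\mathsf v_i$ with $\mathsf v_j$.
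- $K_{\rm gain}$ is the coefficient of $\rho/\varepsilon$ in $\wedge^kM$ with $\hat\sigma=\hat e'$. Here $M_1\mathsf r_i=-M_1\mathsf r_j=\mathsf v_i-\mathsf v_j$, and $M_1$ annihilates all other $\mathsf r_l$ and all $\mathsf v_l$.

A random collision is, on a logarithmic scale, nearly as effective as any of the three. *For every linear functional $\phi$ on operators, the average over the collision parameters satisfies*

$$\mathbb E\ln|\phi(\wedge^kM)|\ge\ln\max\big\{|\phi(K_{\rm stay})|,\ |\phi(K_{\rm swap})|,\ \varepsilon^{-1}|\phi(K_{\rm gain})|\big\}-C.\tag{26}$$

To prove this, note that $\phi(\wedge^kM)$ is a linear combination of minors of the $4d\times4d$ block, including the empty one. Use stereographic coordinates $z\in\mathbb R^{d-1}$ for $\hat\sigma$, with pole $-\hat e$. Each minor is affine in the singular term of $Q$, so

$$\phi(\wedge^kM)=\frac{P(z,\vec u)}{(\hat\sigma\cdot\vec u)(1+z^2)^{n}}.$$

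Here $P$ is a polynomial, and its degree and $n$ are bounded in terms of $d$ alone. Let $\|P\|$ be its largest coefficient in absolute value. Up to fixed factors, the three numbers in Eq. (26) are coefficients of $\rho$ or $\rho^2$ in the restriction of $P$ to a head-on line. They are therefore at most $C\|P\|$.

We now use the Remez inequality in the form of Brudnyi and Ganzburg [17]. For a non-zero polynomial of degree at most $p$ on $\mathbb R^q$ and any $R\ge1$, the subset of the ball of radius $R$ where $|P|\le\delta\|P\|$ has volume at most $C_{p,q}R^q\delta^{1/p}$. The variable $(z,\vec u)$ has a bounded density and lies outside this ball with probability at most $C/R$. Taking for $R$ a small power of $1/\delta$ gives

$$\mathbb P(|P|\le\delta\|P\|)\le C\delta^c.$$

Hence $\mathbb E\ln|P|\ge\ln\|P\|-C$. The logarithm of the denominator has a finite mean, and Eq. (26) follows.

Now fix all collision times and partners, and with them our history. Let $\Xi_0$ and $\Xi_t$ be the wedge products of the $\mathsf v_i$ over the initial and the final token positions. Then

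$$F=\langle\Xi_t,\wedge^k\Phi_t\,\Xi_0\rangle$$

satisfies $|F|\le\|\wedge^k\Phi_t\|$ and is linear in each collision factor.

The parameters of different collisions are independent, so we can apply Eq. (26) to one collision after another. We replace $\wedge^kM$ by $K_{\rm gain}$ at gains and by $K_{\rm stay}$ at side collisions. At conflicts we use $K_{\rm stay}$ or $K_{\rm swap}$, as the history prescribes. All other collisions are left alone. If $\tilde F$ is the resulting matrix element, then, averaging over collision parameters only,

$$\mathbb E\ln|F|\ge n_g|\ln\varepsilon|-C(n_g+n_c+n_s)+\mathbb E\ln|\tilde F|.\tag{27}$$

The value of $\tilde F$ can be found exactly. Under the modified evolution, $\Xi_0$ remains a multiple of $\xi_1\wedge\dots\wedge\xi_k$, with one factor for each token:

$$\xi=(\mathsf v_i+\tau\mathsf r_i)-(\mathsf v_j+\tau\mathsf r_j).$$

Here $i$ carries the token, $j$ carries its shadow, and $\tau$ is the time since its last gain. Before the first gain the second bracket is absent and $\tau$ is counted from zero.

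Indeed, flights preserve this form, and $K_{\rm stay}$ and $K_{\rm swap}$ move the factors together with the marks. Collisions of unmarked particles have no effect, whatever their parameters. At a gain with partner $l$, only the factor of the colliding token has a component on the pair. So $K_{\rm gain}$ replaces that factor by $M_1\xi=\tau(\mathsf v_i-\mathsf v_l)$ and leaves the others alone. This is $\pm\tau$ times the required new factor.

Different factors are supported on different particles, so $\langle\Xi_t,\xi_1\wedge\dots\wedge\xi_k\rangle=\pm1$. Thus $|\tilde F|$ is the product of the values of $\tau$ at all gains. Each of these is at least the duration of the preceding flight of that path.

Finally we average Eq. (27) over times and partners. Eqs. (23)–(25) give

$$\Lambda_k/k\ge\big[W(\ell)-C\ell^{-3}\big]\,|\ln\varepsilon|-C.\tag{28}$$

### 5.3 The shape of the spectrum

Eqs. (10) and (28) determine the partial sums. Since the exponents are ordered,

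$$\Lambda_{2k}-\Lambda_k\le k\lambda_k\le\Lambda_k.$$

Doubling $k$ lowers $\ell$ by $\ln2$, which changes $W(\ell)$ by $O(\ell^{-3})$. Both sides therefore equal $k\,W(\ell)|\ln\varepsilon|$ up to $Ck(1+\ell^{-3}|\ln\varepsilon|)$. This proves Eq. (4).

For $k=1$ the result confirms the leading correction in Eq. (1). It also shows that the fitted $c$ cannot stay constant as $N\to\infty$, since $\ln(N/c)$ has to be $\ln N+3\ln\ln N+O(1)$, as Ref. [8] leads one to expect.

For $k$ proportional to $N$, Eq. (4) describes a macroscopic part of the spectrum. Let $\mathcal N(\Delta)$ be the number of exponents larger than $(w_0-\Delta)|\ln\varepsilon|$, and put

$$\varrho(\Delta)=\Delta^{-3/2}\exp\left(-\pi\sqrt{\frac{w_0-1}{2\Delta}}\right).$$

*For all sufficiently small $\Delta$, and whenever $|\ln\varepsilon|\ge\Delta^{-3/2}$ and $N\ge C/\varrho(\Delta)$,*

$$\mathcal N(\Delta)/N\asymp\varrho(\Delta).\tag{29}$$

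To obtain this, let $\ell_\Delta$ solve $\ell+3\ln\ell=\sqrt{\chi/\Delta}$. Then $W(\ell_\Delta)=w_0-\Delta$ and $e^{-\ell_\Delta}\asymp\varrho(\Delta)$. Near $\ell_\Delta$ we have $W'\asymp\ell_\Delta^{-3}$, while the error in $\lambda_k/|\ln\varepsilon|$ is $O(\ell_\Delta^{-3})$. So $\lambda_k$ crosses the threshold when $\ln(N/k)$ is within a constant of $\ell_\Delta$, which is Eq. (29).

## 6 Conclusions and Outlook

Under molecular chaos, the front that governs the largest Lyapunov exponent governs the whole top of the spectrum. The $k$ most unstable directions have to share the gas, and each is slowed down as if it had only $N/k$ particles to itself. At leading order in the density the largest exponent is not isolated: a positive fraction of the spectrum lies within any given relative distance of it. The constants in our bounds have not been optimized, and the remainder in Eq. (4) may well be sizable at the particle numbers used in simulations.

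Several questions remain.

1. In a real gas fast particles collide more often, which raises the clock speed [1, 3]. We expect Eqs. (4) and (29) to persist with different constants. Our proof does not cover this, since section 5 relies on varying one collision without affecting the others.

2. The $O(\bar\nu)$ term is bounded here but not calculated. The dependence on $k$ is therefore established only when $|\ln\tilde n|$ is large compared with $\ell^2$. The shape of the edge at a fixed density is open.

3. Eq. (29) leaves a constant factor undetermined. Fixing it requires the $\ell^{-3}$ term of Eq. (4), which is also the order at which $\lambda_1$ and $\lambda_2$ may first differ.

4. All pairs are equally likely to collide in our model. It remains to be seen how spatial structure, and ultimately the deterministic dynamics, affect the edge.
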